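\documentclass{amsart}

\usepackage{amssymb,amsmath,esint}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\HN}{\mathcal{H}^N}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cob}{\mathbf{d}}

\title[The almost flat theorem for RCD spaces]{A short proof of the almost flat theorem for non-collapsed RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Wang proved that a non-collapsed $\RCD(-(N-1),N)$ space with small diameter and non-collapsing universal cover is bi-H\"older homeomorphic to an infranilmanifold, and diffeomorphic to it in the smooth case. We give a simpler proof. The homeomorphism is a nilpotent version of the Albanese map, obtained by solving finitely many linear Poisson equations. Its uniqueness produces the affine action of the fundamental group, and its energy produces the left-invariant metric. The argument needs no nilprogressions, no gluing of local maps and no center of mass construction.
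\end{abstract}

\maketitle

\section{Introduction}

By a non-collapsed $\RCD(K,N)$ space we mean one whose reference measure is $\HN$, with $N$ a positive integer. This paper concerns such spaces when the diameter is small and the unit balls of the universal cover have a definite volume. The model result is due to Gromov and Ruh.

\begin{theorem}[\cite{Gromov,Ruh}]\label{GR}
A closed Riemannian $n$-manifold $M$ with $|\sec_M|\diam(M)^2<\epsilon(n)$ is diffeomorphic to an infranilmanifold.
\end{theorem}

Huang, Kong, Rong and Xu \cite{HKRX} reached the same conclusion for manifolds with small diameter, a lower Ricci bound and non-collapsing universal cover. They reduce the problem to Theorem~\ref{GR} by Ricci flow. Rong \cite{Rong19,Rong22} reproved both results by means of iterated bundles. These arguments need a smooth metric. For RCD spaces of small diameter whose fundamental group has maximal rank, Zamora and Zhu \cite{ZZ} obtained a homeomorphism from the topological rigidity of aspherical manifolds. Wang then proved the following theorem \cite[Theorem~A]{Wang}, of which we give a new proof.

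\begin{thmA}
For all $N$ and $v>0$ there are $\epsilon(N,v)>0$ and $C(N)$ with the following property. Let $(X,d,\HN)$ be an $\RCD(-(N-1),N)$ space with $\diam(X)\le\epsilon\le\epsilon(N,v)$, and suppose that every unit ball of its universal cover has measure at least $v$. Then there are a simply connected nilpotent Lie group $\cN$ of dimension $N$ with a left-invariant metric, a discrete group $\Gamma\le\cN\rtimes\mathrm{Aut}(\cN)$ acting freely and isometrically with $[\Gamma:\Gamma\cap\cN]\le C(N)$, and a homeomorphism $f:X\to\cN/\Gamma$ such that
\[
(1-\Phi)\,d(x,y)^{1+\Phi}\le d(f(x),f(y))\le(1+\Phi)\,d(x,y)\qquad(x,y\in X).
\]
Here $\Phi=\Phi(\epsilon\,|\,N,v)\to0$ as $\epsilon\to0$. When $X$ is a smooth Riemannian manifold, $f$ is a diffeomorphism.
\end{thmA}

The proof in \cite{Wang} builds approximate objects and then corrects them. The group $\cN$ and its metric come from the Breuillard--Green--Tao structure theorem \cite{BGT} and Zamora's analysis of nilprogressions \cite{Zamora}. An almost homomorphism from $\pi_1(X)$ to $\cN\rtimes\mathrm{Aut}(\cN)$ is corrected to a homomorphism. A local approximation is extended to a global almost equivariant map and pushed down to a large finite cover. There, splitting maps are glued and averaged by two center of mass constructions. The later paper \cite{WangFib} also rests on nilprogressions and equivariant gluing.

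We replace these steps by a single map that is exactly equivariant from the start. As in \cite{Wang}, we take as known the Margulis lemma, Malcev's theorems, volume convergence and basic elliptic theory on RCD spaces. They are stated in Section~2. Everything else is proved here, including the Reifenberg estimate, and Theorem~\ref{GR} is not used. The other results of \cite{Wang} are not treated.

Here is an outline. Let $\Lambda\lhd\pi_1(X)$ be nilpotent of bounded index, and let $\cN$ be its Malcev completion.
\begin{enumerate}
\item There is exactly one based $\Lambda$-equivariant map $f:\widetilde X\to\cN$ with $\operatorname{div}(f^{-1}\nabla f)=0$. By uniqueness, $f$ carries every deck transformation to an affine map. These affine maps preserve the metric defined by the energy of $f$.
\item In this metric $\cN$ is almost abelian and $f$ is close to an orthogonal projection. The reason is that a blow-up limit $u$ of a component of $f$ satisfies $u(x+y)=u(x)+u(y)+\frac12\sigma(x,y)$, where the skew form $\sigma$ records the Lie bracket. Exchanging $x$ and $y$ gives $\sigma=0$.
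\item The fibers of $f$ are small, so $\dim\cN=N$. We descend the lower central series of $\Lambda$. A long element is detected by a slowly varying character, and this character has a real lift because $\widetilde X$ is simply connected.
\item The Reifenberg estimate now applies to $f$ itself.
\end{enumerate}

Several ideas come from earlier work. For abelian $\Lambda$, the map and the metric are the classical Albanese map and metric. Maps into Lie groups with divergence-free Maurer--Cartan form are known as affine harmonic maps \cite{DIK}, and Katsuda \cite{Katsuda} uses such generalized Abel--Jacobi maps to nilmanifolds in spectral theory. Ruh \cite{Ruh} and Ghanaat \cite{Ghanaat} already obtained the nilpotent structure of a smooth almost flat manifold from an elliptic system. The initial blow-up in Section~\ref{setup} is the one in \cite{Wang}. Lemma~\ref{character} is Bogolyubov's argument from additive combinatorics (see \cite[Chapter~4]{TV}). Lemma~\ref{Reif} is a version of the canonical Reifenberg theorem \cite{CJN,BNS,HP}. Our contribution is the use of the canonical map for this problem, together with steps (2) and (3).

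\section{Preliminaries}

\subsection{Geometry and analysis on RCD spaces}

We use the Bishop--Gromov and Poincar\'e inequalities, the first order calculus on RCD spaces, and equivariant Gromov--Hausdorff precompactness \cite{FY} without further comment. We also need the following three results.

\begin{theorem}[Volume convergence and rigidity, \cite{DPG}]\label{vol}
Let $(Y_i,p_i)$ be non-collapsed $\RCD(-\kappa_i,N)$ spaces, $0\le\kappa_i\le N-1$.
\begin{enumerate}
\item If $\HN(B_1(p_i))\ge v>0$, then a subsequence converges to a non-collapsed $\RCD(-(N-1),N)$ space. Its tangent cone at almost every point is $\R^N$.
\item If $\kappa_i\to0$, then $(Y_i,p_i)\to(\R^N,0)$ if and only if $\liminf\HN(B_R(p_i))\ge\HN(B_R(0))$ for every $R$. In that case the measures converge as well.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gradient estimate, \cite{Jiang}]\label{grad}
In an $\RCD(-(N-1),N)$ space, let $u\in H^{1,2}(B_{2r}(x))$ have bounded Laplacian, where $r\le R$. Then $u$ is Lipschitz on $B_r(x)$, with constant at most
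\[
C(N,R)\Big(r^{-1}\Big(\fint_{B_{2r}(x)}u^2\Big)^{1/2}+r\|\Delta u\|_\infty\Big).
\]
\end{theorem}

By the Poincar\'e inequality, the first term may be replaced by $(\fint_{B_{2r}(x)}|\nabla u|^2)^{1/2}$.

\begin{theorem}[Stability, {\cite[Theorem~4.4]{AH}}]\label{stab}
Let $\RCD(-(N-1),N)$ spaces $(Y_i,p_i)$ converge to $(\R^N,0)$ in the measured sense. Let $u_i$ be uniformly Lipschitz functions on $B_R(p_i)$ with $u_i(p_i)=0$ and $\|\Delta u_i\|_\infty\to0$. Then a subsequence converges uniformly to a harmonic function $u$, and $\int_{B_r(p_i)}|\nabla u_i|^2\to\int_{B_r(0)}|\nabla u|^2$ for $r<R$.
\end{theorem}

\begin{lemma}[Reifenberg estimate]\label{Reif}
Let $(Y_i,p_i)$ be non-collapsed $\RCD(-(N-1),N)$ spaces such that
\begin{equation}\label{E}
(r_i^{-1}Y_i,x_i)\to(\R^N,0)\quad\text{for all choices of }x_i\in Y_i\text{ and }r_i\in(0,1].
\end{equation}
Suppose that $u_i:B_4(p_i)\to\R^N$ converge uniformly to the identity and that $\|\Delta u_i\|_\infty\to0$. Fix $\alpha\in(0,1)$. Then for large $i$:
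\begin{enumerate}
\item $|u_i(x)-u_i(y)|\ge\frac12d(x,y)^{1+\alpha}$ for $x\in B_1(p_i)$ and $y\in B_1(x)$;
\item the image of $u_i$ contains $B_{1/4}(0)$;
\item if $Y_i$ and $u_i$ are smooth, then $du_i$ is invertible on $B_1(p_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $w:B_r(x)\to\R^N$ an \emph{$\eta$-chart} if $w(x)=0$, $w$ changes distances by at most $\eta r$, and every point of $B_r(0)$ is within $\eta r$ of the image.

Let $\eta$ be small, and let $w:B_1(0)\to\R^N$ be a harmonic map that fixes $0$ and changes distances by at most $\eta$. By polarization $w$ changes inner products by $O(\eta)$, so it is within $O(\eta)$ of an orthogonal map. By interior estimates, $L=dw(0)$ is invertible and
\begin{equation}\label{euc}
|L^{-1}|\le1+C\eta,\qquad|L^{-1}w(y)-y|\le C\eta|y|^2\quad\text{for }|y|\le\tfrac12,
\end{equation}
with $C=C(N)\ge1$. Put $\theta=1/(4C)$, and fix a small $\eta\le\theta/2$ with $1+C\eta\le\theta^{-\alpha}$.

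For large $i$ the following holds. If $w$ is an $\eta$-chart on $B_r(x)\subset Y_i$ with $r\le1$ and $r|\Delta w|\le\|\Delta u_i\|_\infty$, then $Tw$ is an $\eta$-chart on $B_{\theta r}(x)$ for some invertible matrix $T$ with $|T|\le\theta^{-\alpha}$. Otherwise, rescale a sequence of counterexamples to $r=1$. By \eqref{E} and Theorems~\ref{grad} and~\ref{stab}, they subconverge to a harmonic map as above. By \eqref{euc}, the matrix $T=L^{-1}$ then works for large $i$, a contradiction.

Fix a large $i$, write $u=u_i$, and let $x\in B_1(p_i)$. Starting from $T_0=I$, we obtain invertible matrices $T_m$ with $|T_m|\le\theta^{-m\alpha}$ such that $w_m=T_m(u-u(x))$ is an $\eta$-chart on $B_{\theta^m}(x)$. The Laplacian condition persists because $\theta^m|T_m|\le1$.

(1) If $\theta^{m+1}\le d(x,y)<\theta^m$, then $|w_m(y)|\ge d(x,y)-\eta\theta^m\ge\frac12d(x,y)$. Also $|T_m|\le d(x,y)^{-\alpha}$.

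(2) Given $q\in B_{1/4}(0)$, let $x$ minimize $|u-q|$ on $\overline B_2(p_i)$. Then $x\in B_1(p_i)$. Put $\nu=q-u(x)$, $r=\theta^m$ and $\nu_m=(T_m^\top)^{-1}\nu$, so that $|\nu_m|\ge r^\alpha|\nu|$. Choose $y\in B_r(x)$ with $\langle w_m(y),\nu_m\rangle\ge\frac r2|\nu_m|$. By the minimality of $x$,
\[
r^{1+\alpha}|\nu|\le2\langle u(y)-u(x),\nu\rangle\le|u(y)-u(x)|^2=O(r^2).
\]
Letting $m\to\infty$ gives $\nu=0$.

(3) As $m\to\infty$, the balls $B_{\theta^m}(x)$, rescaled to radius one, converge smoothly to $B_1(0)$. The maps $\theta^{-m}w_m$ are bounded and their Laplacians tend to zero uniformly. Hence they subconverge in $C^1_{\rm loc}$ to a harmonic map as in \eqref{euc}. So $T_m\,du_x$ is invertible for some $m$.
\end{proof}

\subsection{Universal covers and nilpotent groups}

Connected covering spaces of an $\RCD(K,N)$ space, with the lifted metric and measure, are $\RCD(K,N)$ spaces. The universal cover exists \cite{MW} and is simply connected \cite{WangSC}.

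\begin{theorem}[Margulis lemma, \cite{KW,DSZZ}]\label{Margulis}
There are $\epsilon_0(N)>0$ and $C(N)$ such that, for every $\RCD(-(N-1),N)$ space $X$ with $\diam(X)<\epsilon_0$, the group $\pi_1(X)$ has a normal subgroup of index at most $C(N)$ that admits a central series with at most $N$ cyclic factors.
\end{theorem}

This is \cite[Theorem~1.1]{DSZZ}, after passing to the normal core. We write $\Lambda^1=\Lambda$ and $\Lambda^{j+1}=[\Lambda,\Lambda^j]$ for the lower central series, and likewise for Lie groups and Lie algebras.

\begin{theorem}[Malcev; see {\cite[Chapter~II]{Rag}}]\label{Malcev}
Let $\Lambda$ be a finitely generated nilpotent group. There are a simply connected nilpotent Lie group $\cN$, whose dimension is the Hirsch length of $\Lambda$, and a homomorphism $\rho:\Lambda\to\cN$ whose kernel is the torsion subgroup, such that $\rho(\Lambda^j)$ is a lattice in $\cN^j$ for every $j$. Every homomorphism from $\Lambda^j$ to a simply connected nilpotent Lie group is induced by a unique Lie group homomorphism on $\cN^j$.
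\end{theorem}

We identify $\cN$ with its Lie algebra $\fn$ by the exponential map. Thus the identity element is $0$, the set $\rho(\Lambda^j)$ spans $\fn^j$, and homomorphisms $\Lambda^j\to\R$ correspond to linear functionals on $\fn^j$. We set $\cN_j=\cN/\cN^{j+1}$ and $\fn_j=\fn/\fn^{j+1}$. The kernel of $\fn_j\to\fn_{j-1}$ is central, so \emph{a bracket in $\fn_j$ depends only on the images of its entries in $\fn_{j-1}$}.

\begin{lemma}\label{transl}
A transitive nilpotent group of isometries of $\R^n$ is the group of translations.
\end{lemma}

\begin{proof}
For $n\ge1$, take a nontrivial central element. Its displacement is constant, so it is the translation by some $b\ne0$. The linear part of every element of the group fixes $b$. By induction, applied to $\R^n/\R b$, it also fixes $b^\perp$ pointwise.
\end{proof}

\subsection{Characters of abelian groups}

For $t\in\R/\Z$, let $\|t\|$ be its distance from $0$.

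\begin{lemma}\label{character}
Let $A$ be an abelian group with an even subadditive function $|\cdot|:A\to[0,\infty)$, $|0|=0$. Put $n(t)=\#\{a:|a|\le t\}$ and suppose that $n(2\delta)\le Mn(\delta/2)<\infty$. If $|a|>4\delta$, then there is a homomorphism $\chi:A\to\R/\Z$ with
\[
\|\chi(a)\|>\tfrac16,\qquad\|\chi(b)\|\le3M^2|b|/\delta\quad\text{for all }b\in A.
\]
\end{lemma}

\begin{proof}
Let $n=n(\delta/2)$, and let $\psi$ be the function $(\delta-|\cdot|)_+$ divided by its sum, which is at least $n\delta/2$. Then $\psi\le2/n$ and $\|\psi(\cdot+b)-\psi\|_{\ell^1}\le4M|b|/\delta$. Since $|e^{2\pi\sqrt{-1}\,t}-1|\ge4\|t\|$, the Fourier transform of $\psi$, which is real, satisfies
\begin{equation}\label{four}
|\hat\psi(\chi)|\,\|\chi(b)\|\le M|b|/\delta.
\end{equation}
By Plancherel and Cauchy--Schwarz, $\int\hat\psi^2\le2/n$ and $I:=\int\hat\psi^4=\|\psi*\psi\|_{\ell^2}^2\ge1/(Mn)$. So the characters outside $S=\{\hat\psi^2\ge1/(8M)\}$ contribute at most $I/4$ to $I$. As $|a|>4\delta$,
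\[
0=\psi*\psi*\psi*\psi(a)=\int\hat\psi(\chi)^4\cos(2\pi\chi(a))\,d\chi.
\]
If $\|\chi(a)\|\le\frac16$ throughout $S$, the integral would be at least $\frac38I-\frac14I>0$. Hence some $\chi\in S$ has $\|\chi(a)\|>\frac16$, and \eqref{four} gives the second inequality.
\end{proof}

\section{Constructing a canonical equivariant map}

Let $X$ be a compact $\RCD(K,N)$ space with universal cover $(Y,p)$ and deck group $\Gamma$. Let $\Lambda\lhd\Gamma$ be nilpotent of finite index, and take $\rho:\Lambda\to\cN$ from Theorem~\ref{Malcev}.

For a locally Lipschitz map $f:Y\to\cN$, we view the pull-back of the left-invariant Maurer--Cartan form as an $\fn$-valued vector field,
\begin{equation}\label{MC}
\omega=f^{-1}\nabla f=\sum_{m\ge0}\frac{(-\operatorname{ad}f)^m}{(m+1)!}\nabla f.
\end{equation}
We call $f$ \emph{harmonic} if $\operatorname{div}\omega=0$. No metric on $\cN$ enters this definition. Left translations leave $\omega$ unchanged, while right translations and automorphisms change it by a constant linear map. All three therefore preserve harmonicity.

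We will use the formulas
\begin{align}
x\cdot y&=x+y+\tfrac12[x,y]+E_0(x,y),\label{BCH}\\
\nabla f&=\omega+\tfrac12[f,\omega]+E_1(f,\omega),\label{df}\\
\Delta f&=E_2(f,\omega)\qquad\text{if }\operatorname{div}\omega=0.\label{lap}
\end{align}
Each $E_k$ is a universal linear combination of iterated brackets with \emph{at least three} entries. The first formula is that of Baker--Campbell--Hausdorff, and the second is the inverse of \eqref{MC}. For the third, take the divergence of \eqref{df} and substitute \eqref{df} for $\nabla f$. Each resulting term has two entries $\omega$, contracted by the inner product of $Y$. In a basis $(z_a)$ of $\fn$, the only term with no further entry is $\frac12\sum_{a,b}\langle\omega^a,\omega^b\rangle[z_a,z_b]$, which vanishes by skew-symmetry.

\begin{theorem}\label{canonical}
There is exactly one harmonic map $f:Y\to\cN$ with $f(p)=0$ and $f(gy)=\rho(g)\cdot f(y)$ for all $g\in\Lambda$, $y\in Y$. It is smooth if $X$ is a Riemannian manifold.
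\end{theorem}

\begin{proof}
We prove this for the targets $\cN_j$ by induction, $\cN_0$ being a point. Let $f_{j-1}$ be given, and let $V$ be the kernel of $\fn_j\to\fn_{j-1}$. Composing with a linear section gives a locally Lipschitz lift $\tilde f:Y\to\cN_j$ of $f_{j-1}$. Choose a compactly supported Lipschitz function $\psi$ with $\sum_{g\in\Lambda}\psi(g^{-1}y)=1$, and put
\[
\hat f(y)=\sum_{g\in\Lambda}\psi(g^{-1}y)\,\big(\rho(g)\cdot\tilde f(g^{-1}y)\big).
\]
The points being averaged lie in one coset of $V$, and left translations are affine on such cosets. So $\hat f$ is an equivariant lift of $f_{j-1}$, and its field $\hat\omega$ descends to the compact space $Y/\Lambda$.

The equivariant lifts are exactly the maps $f_j=\hat f+w$ with $w:Y/\Lambda\to V$, and their fields are $\omega_j=\hat\omega+\nabla w$. Fix a linear splitting $\fn_j=\fn_{j-1}\oplus V$. The first component of $\omega_j$ is $\omega_{j-1}$, which is divergence-free. By the Poincar\'e inequality and the Riesz theorem, there is $w\in H^{1,2}(Y/\Lambda;V)$, unique up to a constant, that makes the second component divergence-free. The condition $f_j(p)=0$ fixes the constant.

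All brackets in \eqref{MC}, \eqref{df} and \eqref{lap} involve only $f_{j-1}$ and $\omega_{j-1}$. So these formulas hold for $f_j$, and $\Delta f_j$ is locally bounded. By Theorem~\ref{grad}, $f_j$ is locally Lipschitz. In the Riemannian case it is smooth by elliptic regularity.
\end{proof}

From now on $f$ is this map, and $f_j,\omega_j$ are the projections of $f,\omega$ to $\fn_j$. Define the \emph{energy form} on $\fn^*$ by
\[
Q(\xi)=\fint_{Y/\Lambda}|\xi(\omega)|^2.
\]

\begin{corollary}\label{affine}
For each $\gamma\in\Gamma$ there is an automorphism $\beta_\gamma$ of $\cN$ that preserves $Q$ and satisfies $f(\gamma y)=f(\gamma p)\cdot\beta_\gamma(f(y))$ for all $y$.
\end{corollary}

\begin{proof}
Conjugation by $\gamma$ on $\Lambda$ induces an automorphism $\phi$ of $\cN$. The map $y\mapsto\phi^{-1}\big(f(\gamma y)\cdot f(\gamma p)^{-1}\big)$ is harmonic, equivariant and zero at $p$, so it equals $f$. This gives the formula, with $\beta_\gamma(x)=f(\gamma p)^{-1}\cdot\phi(x)\cdot f(\gamma p)$. It follows that $\gamma^*\omega=\beta_\gamma\omega$. Since $\gamma$ induces a measure-preserving isometry of $Y/\Lambda$, we get $Q(\xi\circ\beta_\gamma)=Q(\xi)$.
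\end{proof}

\section{Proof of Theorem A: the canonical map is a homeomorphism}

\subsection{The blow-up}\label{setup}

Fix $\alpha\in(0,1)$, and let $X_i$ be spaces as in Theorem~A with diameters $\epsilon_i\to0$. We show that, along a subsequence, the conclusion of the theorem holds with the estimate
\begin{equation}\label{goal}
d(x,y)^{1+2\alpha}\le d(f(x),f(y))\le d(x,y).
\end{equation}
Since $\alpha$ and the sequence are arbitrary, Theorem~A follows by contradiction.

Let $Y_i$ be the universal covers, and take $\Lambda_i\lhd\Gamma_i=\pi_1(X_i)$ from Theorem~\ref{Margulis}. By Theorem~\ref{vol}(1), we may choose $p_i\in Y_i$ converging to a point with tangent cone $\R^N$. Multiply the metrics by factors $\ell_i\to\infty$ that grow so slowly that
\[
(Y_i,p_i)\to(\R^N,0),\qquad D_i:=\diam(Y_i/\Lambda_i)\le2C(N)\ell_i\epsilon_i\to0.
\]
We keep these rescaled metrics until the last paragraph of the proof. The orbit $\Lambda_ip_i$ is $D_i$-dense, so balls of a fixed radius have almost Euclidean volume, uniformly in the center. Bishop--Gromov and Theorem~\ref{vol}(2) then give \eqref{E}. The groups $\Lambda_i$ have class at most $N$, so they subconverge to a transitive nilpotent group. By Lemma~\ref{transl} this is the translation group of $\R^N$.

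We now omit the index $i$. Limits and $o(1)$ refer to $i\to\infty$, assertions are made for large $i$, and we pass to subsequences freely. Constants may depend on the sequence, but not on $i$. Apply Section~3 to each space. We have $\Lambda^{N+1}=1$ and $f_N=f$, and we may assume that $k_j=\dim\cN_j\le N$ is independent of $i$.

The group $\Lambda$ has a fundamental domain of diameter at most $2D$. Its translates inside $B_R(p)$ cover $B_{R-2D}(p)$, and those meeting $B_R(p)$ lie in $B_{R+2D}(p)$. Hence, for fixed $R$ and every $\Lambda$-invariant $\varphi\ge0$,
\begin{equation}\label{avg}
\fint_{B_R(p)}\varphi=(1+o(1))\fint_{Y/\Lambda}\varphi.
\end{equation}

\subsection{The limit of the canonical map}

\begin{lemma}\label{limit}
For every $j$ the following hold.
\begin{enumerate}
\item $Q$ is positive definite on $\fn_j^*\subset\fn^*$. For the dual inner product on $\fn_j$, the norm of the Lie bracket tends to $0$.
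\item On each ball $B_R(p)$, the maps $f_j:Y\to\fn_j$ are uniformly Lipschitz and $\Delta f_j\to0$ uniformly. In orthonormal bases they converge to a linear map $P_j:\R^N\to\R^{k_j}$ with orthonormal rows.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Assume the lemma for $j-1$. Then $f_{j-1}$ and, by \eqref{MC}, $\omega_{j-1}$ are uniformly bounded on each $B_R(p)$.

For $\xi\in\fn_j^*$, regard $\sigma_\xi=\xi([\cdot,\cdot])$ as a skew form on $\fn_{j-1}$. The quadratic form $Q(\xi)+|\sigma_\xi|^2$ is positive definite. Indeed, if it vanishes at $\xi$, then $\xi(f_j)$ is constant by \eqref{df}, so $\xi$ vanishes on $\rho(\Lambda)$ and $\xi=0$.

Take any sequence of functionals with $Q(\xi)+|\sigma_\xi|^2=1$, and put $u=\xi(f_j)$. On an iterated bracket with at least three entries, $\xi$ takes the value $\sigma_\xi(a,b)$, where $a$ or $b$ is itself a bracket in $\fn_{j-1}$. By induction, this is $o(1)$ when the entries are bounded in $\fn_{j-1}$. We apply $\xi$ to \eqref{df}, to \eqref{lap}, and to the identity $f_j(gy)=f_j(gp)\cdot f_j(y)$, $g\in\Lambda$. Uniformly for $y$ and $gp$ in a fixed ball, we obtain
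\begin{gather}
\nabla u=\xi(\omega_j)+\tfrac12\sigma_\xi(f_{j-1},\omega_{j-1})+o(1),\qquad\Delta u=o(1),\label{du}\\
u(gy)=u(gp)+u(y)+\tfrac12\sigma_\xi\big(f_{j-1}(gp),f_{j-1}(y)\big)+o(1).\label{fe}
\end{gather}
By \eqref{avg}, \eqref{du} and Theorem~\ref{grad}, the functions $u$ are uniformly Lipschitz on each ball. Pass to limits $u\to u_\infty$ and $\sigma_\xi\to\sigma$. Since $\Lambda$ converges to the translation group, \eqref{fe} becomes
\[
u_\infty(x+y)=u_\infty(x)+u_\infty(y)+\tfrac12\sigma(P_{j-1}x,P_{j-1}y)\qquad(x,y\in\R^N).
\]
The last term is both symmetric and skew in $x,y$, so it vanishes. Thus $u_\infty$ is linear, and $\sigma=0$ because $P_{j-1}$ is onto. Hence $Q(\xi)\to1$ and $\nabla u=\xi(\omega_j)+o(1)$. Theorem~\ref{stab} and \eqref{avg} give $|\nabla u_\infty|=1$.

The sequence $\xi$ was arbitrary, so $|\sigma_\xi|^2\le o(1)Q(\xi)$ uniformly on $\fn_j^*$. This proves (1). For (2), apply the above to a $Q$-orthonormal basis and to its unit linear combinations.
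\end{proof}

Give $\cN_j$ the resulting left-invariant metric. The inner product of $\fn_j$ is the quotient of that of $\fn$, so the projections $\cN_j\to\cN_{j-1}$ are $1$-Lipschitz. By Lemma~\ref{limit}(1) and \eqref{MC}, we have $d(x,y)=(1+o(1))|x-y|$ on bounded subsets of $\cN_j$. We claim that, for some constant $C\ge1$,
\begin{equation}\label{lipdense}
f_j:Y\to\cN_j\text{ is $C$-Lipschitz and has $o(1)$-dense image.}
\end{equation}
The Lipschitz bound holds on $B_2(p)$, hence on all unit balls by equivariance, and hence globally. If the image were not $t$-dense for a fixed $t>0$, some point would lie at distance exactly $t$ from it. After translation by $\rho(\Lambda)$ this point lies in $B_{2t}(0)$, which contradicts the surjectivity of $P_j$.

\subsection{The fibers are small}

We prove the following statement by induction on $j$.

\smallskip
\noindent$(F_j)$\quad\emph{For every $\delta>0$ there is $t>0$ such that, for large $i$ and all $x,y\in Y$,}
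\[
d(f_j(x),f_j(y))\le t\quad\Longrightarrow\quad d(x,\Lambda^{j+1}y)\le\delta.
\]

Call a deck transformation \emph{$r$-short} if it moves some point of $Y$ by at most $r$. This property is invariant under conjugation. The next lemma is where we use that $Y$ is simply connected.

\begin{lemma}\label{lift}
Assume $(F_{j-1})$. For every $r>0$ there is $r'>0$ such that the following holds for large $i$. Every homomorphism $\chi:\Lambda^j\to\R/\Z$ with $\|\chi\|\le\frac1{10}$ on the $r$-short elements lifts to a homomorphism $\lambda:\Lambda^j\to\R$ with $|\lambda|\le\frac15$ on the $r'$-short elements.
\end{lemma}

\begin{proof}
Write $H=\Lambda^j$ and $\pi=f_{j-1}$, so that $\pi$ is $H$-invariant. Choose $t\le1$ such that $d(\pi x,\pi y)\le3t$ implies $d(x,Hy)\le r/4$, and put $r'=\min\{r/4,\,t/(5C)\}$. By \eqref{lipdense} there is a map $s:\cN_{j-1}\to Y$, not necessarily continuous, with $d(\pi s(q),q)\le t$.

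We use singular cochains defined only on simplices of diameter at most $r'$ in $Y$, and at most $t$ in $\cN_{j-1}$. They compute singular cohomology \cite[Proposition~2.21]{Hatcher}, and $\pi$ maps simplices of the first kind to simplices of the second. We write $\cob$ for the coboundary and call $1$-simplices edges.

\emph{A cochain on $\cN_{j-1}$.} For an edge $e$ from $q$ to $q'$, choose $b(e)\in H$ with $d(s(q),b(e)s(q'))\le r/4$. Choose also a real lift $c(e)$ of $\chi(b(e))$. For a $2$-simplex with edges $e_{01},e_{12},e_{02}$, the element $b(e_{01})b(e_{12})b(e_{02})^{-1}$ is $r$-short. So $\cob c$ is within $\frac1{10}$ of an integer cochain $n$. Then $|\cob n|\le\frac4{10}$, so $\cob n=0$. Since $\cN_{j-1}$ is contractible, $n$ is the coboundary of an integer cochain. Subtracting that cochain from $c$, we arrange that
\begin{equation}\label{dc}
|\cob c|\le\tfrac1{10}.
\end{equation}

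\emph{A cocycle on $Y$.} For $y\in Y$ choose $a(y)\in H$ with $d(y,a(y)s(\pi y))\le r/4$. As $H$ acts freely, we can do this so that $a(hy)=ha(y)$ for $h\in H$. Let $e$ be an edge from $y$ to $y'$. In the list
\[
a(y)b(\pi e)s(\pi y'),\quad a(y)s(\pi y),\quad y,\quad y',\quad a(y')s(\pi y')
\]
consecutive points are within $r/4$ of each other. Hence $a(y')^{-1}a(y)b(\pi e)$ is $r$-short. Therefore $\chi(a(y'))-\chi(a(y))$ has a unique real lift $\tau(e)$ with $|\tau(e)-c(\pi e)|\le\frac1{10}$. The cochain $\tau$ is $H$-invariant. Its coboundary is integer valued and, by \eqref{dc}, at most $\frac4{10}$ in absolute value. So $\cob\tau=0$.

\emph{The lift.} Since $Y$ is simply connected, $\tau=\cob U$ for a function $U:Y\to\R$. By the invariance of $\tau$, the number $\lambda(h)=U(hy)-U(y)$ is independent of $y$, so $\lambda$ is a homomorphism. It lifts $\chi$, because $U-\chi\circ a$ is constant modulo $\Z$.

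Suppose that $d(y,hy)\le r'$, and let $e$ be a geodesic from $y$ to $hy$. Then $\pi e$ is a loop within distance $t/5$ of its base point. Contract it linearly in exponential coordinates centered at that point. This gives a $2$-simplex of diameter at most $t$ whose faces are $\pi e$ and two constant edges of opposite signs. By \eqref{dc} we have $|c(\pi e)|\le\frac1{10}$, and so $|\lambda(h)|=|\tau(e)|\le\frac15$.
\end{proof}

\begin{lemma}\label{fibers}
$(F_j)$ holds for every $j$.
\end{lemma}

\begin{proof}
$(F_0)$ holds because $D\to0$. Assume $(F_{j-1})$ and fix $\delta\in(0,1)$. On the abelian group $A=\Lambda^j/\Lambda^{j+1}$ put $|a|=d(ap,\Lambda^{j+1}p)$. The ball $\overline B_{2\delta}(p)$ is covered by $M=M(N)$ balls of radius $\delta/4$, and $|a^{-1}b|\le\delta/2$ whenever $ap$ and $bp$ lie in the same one. So Lemma~\ref{character} applies to $A$.

Put $r=\delta/(60M^2)$ and take $r'$ from Lemma~\ref{lift}. An $r$-short element $b\in\Lambda^j$ has a $\Lambda$-conjugate that moves $p$ by at most $r+2D$. Conjugation by $\Lambda$ is trivial on $A$, so $|b|\le2r$.

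We first show that every linear functional $\mu$ on $\fn^j$ satisfies
\begin{equation}\label{norming}
|\mu|\le\frac4{r'}\sup\big\{|\mu(\rho(b))|:b\in\Lambda^j\text{ is $r'$-short}\big\}.
\end{equation}
Assume $\mu\neq0$, and let $z\in\fn^j$ be a unit vector with $\mu(z)=|\mu|$. By Lemma~\ref{limit}(2) there is $y$ with $d(p,y)\le r'/2+o(1)$ and $f(y)=r'z/2+o(1)$. Then $f_{j-1}(y)=o(1)$, so $(F_{j-1})$ gives $b\in\Lambda^j$ with $d(y,bp)=o(1)$. This $b$ is $r'$-short, and $\rho(b)=f(bp)=r'z/2+o(1)$. The errors are uniform in $z$, and \eqref{norming} follows.

Now let $a\in\Lambda^j$ have $|a|>4\delta$, and take $\chi$ from Lemma~\ref{character}. By the choice of $r$, Lemma~\ref{lift} applies and gives a lift $\lambda:\Lambda^j\to\R$. For $g\in\Lambda$, the homomorphism $b\mapsto\lambda(gbg^{-1})-\lambda(b)$ is integer valued, since $\chi$ factors through $A$. On $r'$-short elements its absolute value is at most $\frac25$, so it vanishes there. By \eqref{norming} it vanishes identically. Thus $\lambda$, viewed as a functional on $\fn^j$, is zero on $\fn^{j+1}$. By \eqref{norming} again, its norm is at most $1/r'$. Hence $\frac16<|\lambda(a)|\le|f_j(ap)|/r'$. We have shown that
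\begin{equation}\label{detect}
a\in\Lambda^j,\quad|f_j(ap)|\le r'/6\quad\Longrightarrow\quad|a|\le4\delta.
\end{equation}

Finally, let $d(f_j(x),f_j(y))\le t$. After translating both points by $\Lambda$, we may assume that $d(y,p)\le D$. If $t\le r'/20$ is small enough, $(F_{j-1})$ gives $a\in\Lambda^j$ with $d(x,ap)\le\min\{\delta,r'/(20C)\}$. By \eqref{lipdense}, $|f_j(ap)|\le r'/10+o(1)$. So \eqref{detect} gives $d(x,\Lambda^{j+1}y)\le5\delta+D\le6\delta$. As $\delta$ was arbitrary, $(F_j)$ holds.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem A]
Since $\Lambda^{N+1}=1$, statement $(F_N)$ says that points with close images under $f$ are close. So $P_N$ is injective. It has orthonormal rows, so $\dim\cN=N$, and we may choose the bases so that $P_N$ is the identity. By Lemma~\ref{limit}(2), Lemma~\ref{Reif} applies to $f$.

Take $t$ from $(F_N)$ with $\delta=\frac12$. Any point of $Y$ can be moved into $B_1(p)$ by $\Lambda$, so Lemma~\ref{Reif}(1) gives
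\begin{equation}\label{holder}
d(f(x),f(y))\ge\tfrac13d(x,y)^{1+\alpha}\qquad\text{whenever }d(f(x),f(y))\le t.
\end{equation}
Thus $f$ is injective and has a continuous inverse on its image. By Lemma~\ref{Reif}(2), the image contains the ball of radius $\frac15$ about each point of $\rho(\Lambda)$. This set is $o(1)$-dense by \eqref{lipdense}, so $f:Y\to\cN$ is a homeomorphism. In the smooth case it is a diffeomorphism, by Lemma~\ref{Reif}(3) and equivariance.

By Corollary~\ref{affine}, the map $\gamma\mapsto f\gamma f^{-1}$ embeds $\Gamma$ in $\cN\rtimes\mathrm{Aut}(\cN)$ as a group of isometries. This action is conjugate to the deck action, so it is free and properly discontinuous, and $\Gamma$ is discrete. The subgroup $\Lambda$ acts by left translations, so $[\Gamma:\Gamma\cap\cN]\le C(N)$. Hence $f$ descends to a $C$-Lipschitz homeomorphism $X\to\cN/\Gamma$, which is a diffeomorphism in the smooth case. Distances in $\cN/\Gamma$ are at most $CD<t$. Applying \eqref{holder} to lifts that realize these distances, we obtain
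\[
\tfrac13d(x,y)^{1+\alpha}\le d(f(x),f(y))\le C\,d(x,y)\qquad(x,y\in X).
\]

Return to the original metric of $X_i$, and divide the distance of $\cN$ by $C\ell_i$. Since $\ell_i\ge1$, we get
\[
\frac1{3C}\,d(x,y)^{1+\alpha}\le d(f(x),f(y))\le d(x,y).
\]
For large $i$ we have $d(x,y)^\alpha\le\epsilon_i^\alpha\le1/(3C)$. This gives \eqref{goal} and completes the proof.
\end{proof}

\end{document}
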